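# Darboux theorems for $k$-contact manifolds of arbitrary linear type

Claude

*Autonomous unpublished manuscript*

## Abstract

The Darboux theorem of $k$-contact geometry assumes that the manifold has dimension $n+kn+k$ and carries an integrable polarisation. We remove both hypotheses. For every $k$ and every linear type, Darboux coordinates exist if, and only if, the structure is flat up to a finite order, which is bounded by the degrees of the syzygies of an explicit matrix of linear forms. For $k=2$ we compute the least such order for every type. For each $k\geq3$ we prove that its maximum over all types is doubly exponential in the dimension. We also characterise the structures that can be written as $\eta^\alpha=\mathrm ds^\alpha-\sum_{i\in I_\alpha}p_i^\alpha\,\mathrm dq^i$, and determine the index sets for which a pointwise condition suffices.

**Keywords:** $k$-contact structure, $k$-symplectic structure, Darboux theorem, Kronecker indices, syzygies.

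**MSC2020:** 53D10; 53C10, 13D02, 58A10, 70S05.

## Introduction

### Darboux coordinates in $k$-contact geometry

The notion of $k$-contact manifold was introduced in [8] to describe field theories with dissipation. The main local result of that paper and of Rivas' thesis [20, Theorem 7.1.11] is a Darboux theorem. If $\dim M=n+kn+k$ and the contact distribution contains an integrable distribution $\mathcal V$ of rank $nk$, then locally $\eta^\alpha=\mathrm ds^\alpha-p_i^\alpha\mathrm dq^i$. The characterisation of Darboux coordinates for singular structures is posed as a problem in [20, Section 6.2].

De Lucas, Rivas and Sobczak [6] extended the theorem to distributions and corrected its assertion about $\mathcal V$ for $k=1$. De Lucas [5] treated higher-order jet bundles. Sufficient conditions in the singular case appear in [10]. Forger and Gomes [7] showed that a polysymplectic polarisation is automatically integrable for $k\geq3$. These results concern polarised structures. Without a polarisation, there are normal forms for compatible pairs of symplectic forms [22] and for pairs whose recursion operator has square $\pm\mathrm{Id}$ [2].

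### Flatness of geometric structures

A form of constant linear type defines a $G$-structure, and its formal obstructions to flatness lie in Spencer cohomology [11]. De León, Izquierdo-López and Lainz [4] recently applied this theory to scalar multisymplectic forms. They constructed 3-forms in dimension $5+2j$ whose flatness requires a condition of order $j$.

The passage from formal to smooth flatness is listed as an open question in [4]. General theorems on it are due to Goldschmidt and Spencer and to Molino (see [9, 18]). We do not rely on them, and give a direct proof for the structures considered here. The general theory leads one to expect that some finite order suffices. Our concern is to determine that order.

### Goals of the paper

Let $r(\varpi)$ be the least order of flatness that guarantees Darboux coordinates for the linear type $\varpi$ (Definition 1.2). Let $R(k,m)$ be its maximum over $k$-contact manifolds of dimension at most $m+k$. The classical Darboux theorem says that $R(1,m)=0$. We prove the following.

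- For every $k$ and every type, $r(\varpi)\leq\delta(\varpi)-1$, where $\delta(\varpi)$ is the degree in which the syzygies of an explicit matrix are generated (Theorem 2.1).
- For $k=2$ there is an exact formula for $r(\varpi)$, valid for every type (Theorem 4.2). In particular, $R(2,m)=\lfloor m/2\rfloor-3$ for $m\geq10$.
- For every fixed $k\geq3$, $R(k,m)=2^{2^{\Theta(m)}}$ (Theorem 5.2).
- For the normal forms used in [20], regular or singular, the only differential condition is the involutivity of the sums $\ker\mathrm d\eta^\alpha+\ker\mathrm d\eta^\beta$. We determine exactly when it is automatic (Theorem 6.1).

### Structure of the paper

Section 1 fixes the notation, and Section 2 proves the general Darboux theorem. Section 3 gives a method for constructing non-flat structures. Sections 4 and 5 treat the cases $k=2$ and $k\geq3$. Section 6 deals with canonical coordinates, and Section 7 contains two examples.

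All objects are smooth and all statements are local. Repeated upper and lower indices are summed. The degree of a polynomial form or vector field means the degree of its coefficients.

## 1. Linear types and syzygies

In this section we reduce the problem to closed 2-forms and attach a matrix of linear forms to each linear type.

**Definition 1.1.** A **$k$-contact structure** on a manifold $M$ is a family of 1-forms $\eta^1,\dots,\eta^k$ such that $\mathcal D^{\rm C}=\bigcap\ker\eta^\alpha$ has corank $k$, $\mathcal D^{\rm R}=\bigcap\ker\mathrm d\eta^\alpha$ has rank $k$, and $\mathrm TM=\mathcal D^{\rm C}\oplus\mathcal D^{\rm R}$.

By [20, Proposition 7.1.7], there are coordinates with $\eta^\alpha=\mathrm ds^\alpha-f^\alpha_I(x)\mathrm dx^I$. Thus $\omega=(\mathrm d\eta^\alpha)$ is a closed $\mathbb R^k$-valued 2-form on an open subset of a vector space $V$ of dimension $m=\dim M-k$. It is *nondegenerate*, meaning that its components have no common kernel. By Poincaré's lemma, every nondegenerate closed form arises locally in this way.

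**Definition 1.2.** Fix a **linear type** $\varpi\in\Lambda^2V^*\otimes\mathbb R^k$, regarded as a constant form on $V$. A closed form $\omega$ is **flat to order $r$** if every point is the centre of a chart in which $\omega=\varpi+O(|x|^{r+1})$. It is **flat** if the charts can be chosen with $\omega=\varpi$. The **Darboux order** $r(\varpi)$ is the least $r\geq0$ such that flatness to order $r$ implies flatness.

Flatness to order $0$ means that $\omega$ has constant linear type $\varpi$. For a $k$-contact structure, flatness is equivalent to the existence of **Darboux coordinates**
$$\eta^\alpha=\mathrm ds^\alpha+\tfrac12\varpi^\alpha_{IJ}\,x^I\mathrm dx^J .$$

Let $Q$ be a vector space and $C\subset Q^k$ a subspace. We regard $S=\operatorname{Sym}Q$ as the ring of differential operators on $Q$ with constant coefficients. An $\mathbb R^k$-valued 1-form $\beta$ on $Q$ defines a $C^*$-valued function $[\beta]\colon v\mapsto\beta^\alpha(v_\alpha)$. Put $D_Cf=[\mathrm df]$ for $f\colon Q\to\mathbb R^k$.

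**Definition 1.3.** The **syzygy module** of $C$ is $Z=\ker(S\otimes C\to S^k)$, graded by the degree in $S$. A syzygy in $Z_\ell$ is **minimal** if it does not belong to $Q\cdot Z_{\ell-1}$. We denote by $\delta(C)$ the least $\delta\geq1$ such that $Z$ is generated in degrees at most $\delta$.

The syzygies are the operators $P$ with $PD_C=0$. Since $S_\ell$ is dual to the space of homogeneous polynomials of degree $\ell$, a homogeneous $g\colon Q\to C^*$ of degree $\ell$ satisfies
$$g\in\operatorname{Im}D_C\iff Z_\ell\,g=0. \tag{1.1}$$

For a linear type $\varpi$ we take
$$B=\{(v_1,\dots,v_k)\in V^k\mid i(v_\alpha)\varpi^\alpha=0\},\qquad D=D_B,\qquad\delta(\varpi)=\delta(B).$$

**Lemma 1.4.** *Let $\beta$ be homogeneous of degree $\ell\geq1$. Then $\mathrm d\beta=\mathscr L_X\varpi$ for some homogeneous vector field $X$ of degree $\ell$ if, and only if, $Z_\ell[\beta]=0$.*

*Proof.* The equation means that $\beta=i(X)\varpi+\mathrm df$ for some $f$. The annihilator of $B$ is $\{i(v)\varpi\mid v\in V\}$, so this is equivalent to $[\beta]=Df$. Now apply (1.1). ∎

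## 2. The Darboux theorem

We use the Ehrenpreis–Malgrange theorem on a closed ball $\overline{\mathbb B}$ in the following form [16]. It is the dual of the division theorem with bounds [13, Theorem 7.6.11].

> Let $L$ be a matrix of operators with constant coefficients, and let the rows of $P$ generate the module of all rows $P'$ with $P'L=0$. Then the image of $L$ on $C^\infty(\overline{\mathbb B})$ equals the kernel of $P$. In particular, it is closed.

Let $\mathcal O_r$ be the orbit of $j^r_0\varpi$ under the group of $(r+1)$-jets of diffeomorphisms fixing $0$. The action is real algebraic, so $\mathcal O_r$ is an embedded submanifold. Its tangent space at $j_0^r\varpi$ consists of the jets $j^r_0\mathscr L_X\varpi$ with $X(0)=0$. A form is flat to order $r$ exactly when its $r$-jets, translated to the origin, all lie in $\mathcal O_r$.

**Theorem 2.1 (Darboux theorem for an arbitrary linear type).** *A $k$-contact manifold of constant linear type $\varpi$ has Darboux coordinates around every point if, and only if, it is flat to order $\delta(\varpi)-1$. That is,*
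$$r(\varpi)\leq\delta(\varpi)-1 .$$
*The inequality also holds for degenerate $\varpi$.*

*Proof.* Necessity is clear. We prove sufficiency in four steps, the last two of which are a Nash–Moser iteration.

(i) *Flatness to all orders.* Suppose that $\omega$ is flat to order $r\geq\delta(\varpi)-1$. At a given point choose coordinates with $\omega=\varpi+\mathrm d\beta+O(|x|^{r+2})$, where $\beta$ is homogeneous of degree $r+2$.

For $v\in V$, the curve $t\mapsto j^r_0\,\omega(\cdot+tv)$ lies in $\mathcal O_r$, and its velocity at $t=0$ is $\mathrm d(\partial_v\beta)$. By Lemma 1.4, $Z_{r+1}\partial_v[\beta]=0$. Since $Z_{r+2}=V\cdot Z_{r+1}$, we obtain $Z_{r+2}[\beta]=0$. Hence $\mathrm d\beta=\mathscr L_X\varpi$ with $X$ of degree $r+2$, and pulling back by $\mathrm{id}-X$ removes $\mathrm d\beta$. So $\omega$ is flat to order $r+1$, and by induction to all orders.

(ii) *The linearised equation.* Write $LX=\mathscr L_X\varpi$, take $P$ as above, and denote the $C^s$ norm by $\|\cdot\|_s$. We claim that there are an integer $a\geq1$ and a constant $C$ with the following property. If $\varpi+\sigma$ is flat to all orders on a closed ball of radius $\rho\in[\frac12,1]$, and $\varepsilon=\|\sigma\|_a$ is small enough, then some vector field $X$ satisfies
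$$\|X\|_0\leq C\varepsilon,\qquad\|\sigma-LX\|_0\leq C\varepsilon^2. \tag{2.1}$$

By rescaling we may take $\rho=1$. Both $L$ and $P$ have closed image, so the open mapping theorem gives integers $a_1,a_2$ with two properties:

- each $\sigma'\in\ker P$ equals $LX$ for some $X$ with $\|X\|_0\leq C\|\sigma'\|_{a_1}$;
- for each $\sigma$ there is $h$ with $Ph=P\sigma$ and $\|h\|_{a_1}\leq C\|P\sigma\|_{a_2}$.

Take $a\geq\max(1,a_1,a_2+\operatorname{ord}P)$. For $|\gamma|\leq a_2$, the operator $\partial^\gamma P$ defines linear functionals on $a$-jets that vanish on the tangent space of $\mathcal O_a$ at $j^a_0\varpi$. All the $a$-jets of $\varpi+\sigma$ lie in $\mathcal O_a$, and therefore $\|P\sigma\|_{a_2}\leq C\varepsilon^2$. Solving $LX=\sigma-h$ gives (2.1).

(iii) *One iteration.* Choose a Schwartz function $\psi$ with $\hat\psi=1$ near $0$. Choose also a function $\chi$ supported in the unit ball and equal to $1$ near $0$. For $t\geq1$, let $S_t$ be convolution with $t^m\psi(tx)\chi(t^{1/2}x)$.

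This operator commutes with $L$ and reduces the radius of the domain by $t^{-1/2}$. Its kernel has integral $1+O(t^{-\infty})$, and its other moments are $O(t^{-\infty})$. Differentiating the kernel and using Taylor's formula, we obtain
$$\|S_tu\|_s\leq C_st^s\|u\|_0,\qquad\|u-S_tu\|_a\leq C_st^{a-s}\|u\|_s\quad(s\geq a).$$

Suppose that $t^{a+1}\varepsilon$ is small. Put $Y=S_tX$, $\phi=\mathrm{id}-Y$ and $\sigma_+=\phi^*(\varpi+\sigma)-\varpi$, on the ball of radius $\rho-2t^{-1/2}$. Then $\|Y\|_s\leq C_st^s\varepsilon$, the form $\varpi+\sigma_+$ is again flat to all orders, and
$$\sigma_+=\phi^*(\sigma-S_t\sigma)+(\phi^*S_t\sigma-S_t\sigma)+S_t(\sigma-LX)+(\phi^*\varpi-\varpi+LY).$$
In the $C^a$ norm, the last three terms are bounded by constant multiples of $\|S_t\sigma\|_{a+1}\|Y\|_{a+1}$, $t^a\varepsilon^2$ and $\|Y\|_{a+1}^2$, respectively. The standard estimates for products and compositions [12] also give $\|\sigma_+\|_s\leq C_s(\|\sigma\|_s+\|Y\|_{s+1})$. Thus, for all $s\geq a$,
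$$\|\sigma_+\|_a\leq Ct^{2a+2}\varepsilon^2+C_st^{a-s}\|\sigma\|_s,\qquad\|\sigma_+\|_s\leq C_s(\|\sigma\|_s+t^{s+1}). \tag{2.2}$$

(iv) *Convergence.* Put $b=4a+6$, $s_0=21a+33$ and $t_{j+1}=t_j^{3/2}$, with $t_0$ large. Take coordinates at the given point with $\omega_0=\varpi$. After a dilation, we may assume that $\sigma_0=\omega-\varpi$ satisfies $\|\sigma_0\|_{s_0}\leq t_0^{-b}$ on the unit ball. Iterate (iii) with $t=t_j$. The radii stay above $\frac12$, and (2.2) gives by induction
$$\varepsilon_j=\|\sigma_j\|_a\leq t_j^{-b},\qquad\|\sigma_j\|_{s_0}\leq t_j^{2s_0/3+1}.$$
Indeed, both terms in the first bound of (2.2) are $O(t_j^{-3b/2-1})$, and the second bound is $O(t_j^{s_0+1})$.

For any other $s$, the same induction started at a large $j$ gives $\|\sigma_j\|_s\leq A_st_j^{2s/3+1}$. Hence $\varepsilon_{j+1}\leq Ct_j^{2a+2}\varepsilon_j^2+O(t_j^{-\infty})$. If $\varepsilon_j=O(t_j^{-b'})$ with $b'\geq b$, this improves to $\varepsilon_j=O(t_j^{-b'-2/3})$. So $\varepsilon_j=O(t_j^{-\infty})$, and $\sum_j\|Y_j\|_s<\infty$ for every $s$.

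By the chain rule, $\phi_0\circ\dots\circ\phi_j$ converges in $C^\infty$ on the ball of radius $\frac12$. The limit $\Phi$ is $C^1$-close to the identity, so it is a diffeomorphism onto a neighbourhood of $0$. It satisfies $\Phi^*\omega=\varpi$. ∎

## 3. Obstructions to flatness

This section turns syzygies into lower bounds for the Darboux order.

**Lemma 3.1.** *Let $\ell\geq2$, and let $\omega'$ be a closed form of type $\varpi'$ that is flat to order $\ell-2$. Suppose that $\omega'=\varpi'+\mathrm d\beta+O(|x|^\ell)$, where $\beta$ is homogeneous of degree $\ell$ and $[\beta]\notin\operatorname{Im}D$. Then, for every $\varpi''$, the form $\omega'\oplus\varpi''$ is not flat to order $\ell-1$. Hence $r(\varpi'\oplus\varpi'')\geq\ell-1$.*

*Proof.* Put $\varpi=\varpi'\oplus\varpi''$ and $\omega=\omega'\oplus\varpi''$. A solution of $Df=[\beta]$ for $\varpi$ would restrict to one for $\varpi'$, so there is none.

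Suppose that $\phi^*\varpi=\omega+O(|x|^\ell)$ with $\phi(0)=0$. The linear part of $\phi$ preserves $\varpi$, so we may assume that it is the identity. Write $\phi=\mathrm{id}+X+O(|x|^{j+1})$, with $X$ homogeneous of degree $j\geq2$. If $j<\ell$, then $\mathscr L_X\varpi=0$, and composing $\phi$ with the time-one flow of $-X$ increases $j$. We therefore reach $j=\ell$. Then $\mathscr L_X\varpi=\mathrm d\beta$, which contradicts Lemma 1.4. ∎

Given $C\subset Q^k$, let $W\subset(Q^*)^k$ be its annihilator. Denote by $\varpi_C$ the restriction of the canonical forms $\mathrm dq^i\wedge\mathrm dp_i^\alpha$ to $Q\oplus W$. Then $C\subset B$. Conversely, if a nondegenerate $\varpi$ has complementary isotropic subspaces $Q$ and $W$, then $\varpi\cong\varpi_C$ with $C=B\cap Q^k$.

**Proposition 3.2.** *If $C$ has a minimal syzygy of degree $\ell\geq2$, then $r(\varpi_C\oplus\varpi'')\geq\ell-1$ for every $\varpi''$.*

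*Proof.* By duality there is a homogeneous $g\colon Q\to C^*$ of degree $\ell$ that is annihilated by $Q\cdot Z_{\ell-1}$ but not by $Z_\ell$. By (1.1), $g\notin\operatorname{Im}D_C$, while all its derivatives of positive order lie in $\operatorname{Im}D_C$.

Choose a homogeneous 1-form $\beta$ on $Q$ with $[\beta]=g$. We add it to the canonical form as a magnetic term:
$$\omega=-\mathrm d(\theta-\beta)=\varpi_C+\mathrm d\beta,\qquad\theta^\alpha=p^\alpha_i\mathrm dq^i .$$

Let $q_0\in Q$. By Taylor's formula, $g(\cdot+q_0)-g=D_Cf$ for some $f$. Hence
$$\beta(\cdot+q_0)=\beta+\mathrm df+X\qquad\text{for some }X\colon Q\to W.$$
The map $(q,p)\mapsto(q+q_0,p+X(q))$ pulls $\theta-\beta$ back to $\theta-\beta-\mathrm df$, so it preserves $\omega$. Translations along $W$ preserve $\omega$ as well.

Thus the automorphisms of $\omega$ act transitively. Since $\omega=\varpi_C+O(|q|^{\ell-1})$ at the origin, $\omega$ is flat to order $\ell-2$. Finally, a solution of $Df=[\beta]$ would restrict to a solution of $D_Cf=g$, so Lemma 3.1 applies. ∎

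## 4. The Darboux order of 2-contact manifolds

We first compute syzygies of matrices with two rows, by taking the direct image of a Koszul complex as in [23]. The quotient appearing below also governs the regularity of the determinantal rings of such matrices; see [19] and the references there.

Let $C\subset Q^2$, and complexify. On $\mathbb P^1$ consider the map
$$C\otimes\mathcal O\to Q\otimes\mathcal O(1),\qquad(v_1,v_2)\mapsto\lambda v_1+\mu v_2 .$$
Let $\mathcal K=\bigoplus\mathcal O(-b_i)$ be its kernel. Let $\mathcal E=\bigoplus\mathcal O(a_j)$ be the cokernel of $C\otimes\mathcal O(-1)\to Q\otimes\mathcal O$ modulo torsion. Then $b_i\geq1$ and $a_j\geq0$.

**Proposition 4.1.** *Assume that $Q\to H^0(\mathcal E)$ is onto. If $\mathcal K=0$ or no $a_j$ is positive, then $\delta(C)\leq2$. Otherwise,*
$$\delta(C)\leq\max(2,\ell),\qquad\ell=\left\lceil\frac{\max b_i}{\min\{a_j\mid a_j>0\}}\right\rceil .$$
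*If, in the latter case, $\mathcal K$ and $\mathcal E$ are line bundles, then $C$ has a minimal syzygy of degree $\ell$.*

*Proof.* Consider the Koszul complex $\mathcal F_p=\Lambda^pC\otimes S\otimes\mathcal O(1-p)$. Denote its cycles, boundaries and homology by $\mathcal Z_p$, $\mathcal B_p$ and $\mathcal H_p$. Degrees refer to $S$, so the differential $\partial$ has degree one. We have $Z=H^0(\mathcal Z_1)$.

(i) *Local structure.* Work over the local ring $R$ of a point of $\mathbb P^1$. The Smith normal form gives bases $e_i$ of $C\otimes R$ and $z_i$ of $Q\otimes R$ such that $\partial e_i=c_iz_i$ for $i\leq h$ and $\partial e_i=0$ for $i>h$. Here the $c_i$ are nonzero and $c_1\mid c_2\mid\dots\mid c_h$. The complex is the tensor product of $\Lambda\mathcal K$ with the Koszul complex of $(c_iz_i)_{i\leq h}$.

In the latter complex, give $e_i$ and $z_i$ the same multidegree. The component whose multidegree has support $J\neq\emptyset$ in $\{1,\dots,h\}$ is the Koszul complex of $(c_i)_{i\in J}$ over $R$. It becomes exact when its differential is divided by $c_{\min J}$. Therefore the cycles of positive homological degree are generated over $R[z]$ by the elements $c_{\min I}^{-1}\partial e_I$ with $|I|\geq2$. These have degree one, and their homology classes are torsion.

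It follows that $\mathcal Z_2$ is locally generated in degrees at most one. The torsion subsheaf $\mathcal T\subset\mathcal H_1$ is locally generated by the classes just found and by $\mathcal K z_i$ with $i\leq h$, all of degree one. Finally, $\mathcal H_1/\mathcal T=\mathcal K\otimes\operatorname{Sym}\mathcal E$.

(ii) *Global sections.* The sheaf $\mathcal F_2$ is a sum of copies of $\mathcal O(-1)$, so it has no cohomology. Hence $H^1(\mathcal B_1)=0$ and $H^0(\mathcal B_1)\cong H^1(\mathcal Z_2)$, with a shift of one degree. Since $H^1$ is right exact on a curve, (i) shows that $H^0(\mathcal B_1)$ is generated in degrees at most two. Since $H^0$ is exact on torsion sheaves, $H^0(\mathcal T)$ is generated in degree one. Thus $Z$ has a filtration with successive quotients
$$H^0(\mathcal B_1),\qquad H^0(\mathcal T),\qquad N=H^0(\mathcal K\otimes\operatorname{Sym}\mathcal E).$$

(iii) *The last quotient.* We have $N=\bigoplus_{i,\nu}H^0(\mathcal O(\nu\cdot a-b_i))$, where the multi-index $\nu$ contributes in degree $|\nu|$. This module vanishes in the first case of the statement.

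In the second case, take a nonzero summand with $|\nu|>\ell$. We can lower one entry $\nu_j$ while keeping $\nu\cdot a\geq b_i$: we lower an entry with $a_j=0$ if $\nu$ has a positive one, and any positive entry otherwise. Multiplication $H^0(\mathcal O(c))\otimes H^0(\mathcal O(a_j))\to H^0(\mathcal O(c+a_j))$ is onto for $c\geq0$. So $N$ is generated in degrees at most $\ell$.

For line bundles, $\ell$ is the first degree in which $N$ is nonzero. Since $N$ is a quotient of $Z$, there is a minimal syzygy in that degree. ∎

We recall the Jordan–Kronecker theorem [21]. A nondegenerate pair of skew forms is a direct sum of a regular part and of **Kronecker blocks** of indices $\kappa\geq1$,
$$\varpi^1=\sum_{i=1}^\kappa\mathrm dx_i\wedge\mathrm dy_{i-1},\qquad\varpi^2=\sum_{i=1}^\kappa\mathrm dx_i\wedge\mathrm dy_i .$$
After a linear change of the pair, the regular part is $\varpi_C$ with $C=\{(-A_0q,q)\mid q\in Q\}$, for some endomorphism $A_0$ of $Q$. On this part $\varpi^1$ is symplectic and $\varpi^2=\varpi^1(A\,\cdot,\cdot)$, where $A=A_0\oplus A_0^*$ is the **recursion operator**. Linear changes of the pair do not affect $r(\varpi)$.

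**Theorem 4.2 (Darboux order for $k=2$).** *Let $\varpi$ be a nondegenerate pair.*

1. *If there are no Kronecker blocks and the minimal polynomial of $A$ has degree at most two, then $r(\varpi)=0$.*
2. *Suppose that some Kronecker index is at least two. Let $\kappa_+$ be the largest index and $\kappa_-$ the smallest index that is at least two. Then*
$$r(\varpi)=\left\lfloor\frac{\kappa_+}{\kappa_--1}\right\rfloor .$$
3. *In all other cases, $r(\varpi)=1$.*

*Proof.* (i) *Case 1.* After a linear change of the pair, $A^2=A$, $A^2=-1$ or $A^2=0$. The first two possibilities are treated in [2].

If $A^2=A$, the closed forms $\omega^1-\omega^2$ and $\omega^2$ have complementary kernels, and we apply the presymplectic Darboux theorem to each of them. If $A^2=-1$, the pair comes from a holomorphic symplectic form, and the holomorphic Darboux theorem applies.

If $A^2=0$, write $\omega^2=\sum\mathrm du_i\wedge\mathrm dv_i$ with independent functions $u_i,v_i$. Their $\omega^1$-Hamiltonian vector fields lie in $\operatorname{Im}A$, which is $\omega^1$-isotropic. So these functions are in involution, and the Carathéodory–Jacobi–Lie theorem [15] completes them to Darboux coordinates for $\omega^1$.

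(ii) *Upper bounds.* The space $B$ is the direct sum of the spaces attached to the blocks. For a Kronecker block it has the basis
$$(\partial_{x_{i+1}},-\partial_{x_i})\quad(1\leq i<\kappa),\qquad(\partial_{y_{j-1}},-\partial_{y_j})\quad(0\leq j\leq\kappa+1),$$
where $\partial_{y_{-1}}=\partial_{y_{\kappa+1}}=0$.

The first family contributes $\mathcal O(\kappa-1)$ to $\mathcal E$, and the $\partial_{x_i}$ map to the basis $\lambda^{\kappa-i}\mu^{i-1}$ of its sections. The second family gives a surjection $\mathcal O^{\kappa+2}\to\mathcal O(1)^{\kappa+1}$, so it contributes $\mathcal O(-\kappa-1)$ to $\mathcal K$. The regular part contributes to neither bundle.

Proposition 4.1 and Theorem 2.1 give $r(\varpi)\leq1$ in case 3. In case 2 they give
$$r(\varpi)\leq\left\lceil\frac{\kappa_++1}{\kappa_--1}\right\rceil-1=\left\lfloor\frac{\kappa_+}{\kappa_--1}\right\rfloor .$$

(iii) *A Kronecker block forces $r\geq1$.* A single block is characterised by the property that every nonzero complex combination of the two forms has corank one. This condition is open. Hence $\varpi+\mathrm d\beta$ has type $\varpi$ near the origin for every quadratic $\beta$.

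The matrix of $B$ has rank two and at least three columns, so Cramer's rule gives a nonzero $P\in Z_2$. Choose $\beta$ with $P[\beta]\neq0$ and apply Lemma 3.1.

(iv) *A minimal polynomial of degree at least three forces $r\geq1$.* Passing to a direct summand, we may assume that $A_0$ is cyclic and $\dim Q\geq3$.

A linear syzygy of $C$ is a skew form $P$ on $Q^*$ such that $P(\xi,A_0^*\zeta)=P(A_0^*\xi,\zeta)$. For a cyclic vector $\xi$, the matrix $P(A_0^{*i}\xi,A_0^{*j}\xi)$ is both symmetric and skew. Thus $Z_1=0$.

The $2\times2$ minors of three columns give a quadratic syzygy. It is nonzero, because a vanishing minor would give a linear syzygy. It is therefore minimal, and Proposition 3.2 applies. This completes case 3.

(v) *Two blocks of index at least two.* Choose distinct blocks of indices $\kappa_-$ and $\kappa_+$. Let $Q$ be spanned by the $\partial_{x_i}$ of the first and the $\partial_{y_j}$ of the second. The remaining coordinate vectors of these blocks span an isotropic complement. So their sum is $\varpi_C$, with
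$$\mathcal E=\mathcal O(\kappa_--1),\qquad\mathcal K=\mathcal O(-\kappa_+-1).$$
Propositions 4.1 and 3.2 show that the upper bound is attained.

(vi) *Exactly one block of index $\kappa\geq2$.* If $\kappa\geq3$, the asserted value is $1$, and (iii) applies. For $\kappa=2$ we must prove that $r\geq2$. The obstruction is the curvature of a planar 3-web (compare [24]).

In $\oplus^2\mathrm T^*\mathbb R^2$ consider the subbundle $p^1_2=a(x)p^2_1$, with $a=e^{x_1x_2}$. On it, the canonical forms are $\omega^\alpha=-\mathrm d\theta^\alpha$, where
$$\theta^1=y_0\mathrm dx_1+a\,y_1\mathrm dx_2,\qquad\theta^2=y_1\mathrm dx_1+y_2\mathrm dx_2 .$$

Translation by $(\mathrm df^1,\mathrm df^2)$ preserves this structure whenever $\partial_{x_2}f^1=a\,\partial_{x_1}f^2$. Taking $f^2$ linear and integrating for $f^1$, we can move any point to the zero section.

A change of coordinates $\tilde x_1(x_1),\tilde x_2(x_2)$ replaces $a$ by $a\tilde x_1'/\tilde x_2'$. At a given base point we can thereby make $a=1$ on both coordinate axes, so that $a=1+O(|x|^2)$. Hence $\omega$ is flat to order one.

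At the origin, the leading perturbation is $\mathrm d\beta$ with $\beta=(-x_1x_2y_1\mathrm dx_2,0)$. We use the following identity, valid for any $\kappa$, in which $\partial_1=\partial_{x_1}$ and $\partial_2=\partial_{x_2}$:
$$\sum_{j=0}^{\kappa}\partial_1^{\kappa-j}\partial_2^{j}\partial_{y_j}(\partial_2f^1-\partial_1f^2)=\sum_{j=0}^{\kappa+1}\partial_1^{\kappa+1-j}\partial_2^{j}(\partial_{y_{j-1}}f^1-\partial_{y_j}f^2). \tag{4.1}$$
If $Df=[\beta]$, then for $\kappa=2$ the left-hand side is $-1$ and the right-hand side is $0$. So Lemma 3.1 applies with $\ell=3$. ∎

**Corollary 4.3.** *For $m\geq10$, $R(2,m)=\lfloor m/2\rfloor-3$.*

*Proof.* With at most one index greater than one, $r\leq2$. Otherwise $r\leq\kappa_+$ and $m\geq5+(2\kappa_++1)$. Two blocks of indices $2$ and $\lfloor m/2\rfloor-3$ attain the bound. ∎

## 5. The Darboux order for $k\geq3$

We now show that three contact forms already produce the largest possible type of growth.

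For a finitely generated graded module $\mathcal M$ over a polynomial ring, let $\tau(\mathcal M)$ be the top degree of $\operatorname{Tor}_2(\mathcal M,\mathbb R)$. If $C\subset Q^k$ has nonzero syzygies, then $\tau(S^k/SC)=\delta(C)+1$. We use two known results.

- **Hermann's bound** (see [1, Section 3]). The syzygies of a matrix with $k$ rows and linear entries in $m$ variables are generated in degrees at most $(2k)^{2^m}$.
- **Koh's ideals** [14], which build on [17, 3]. For every $j$ there is an ideal $I$, generated by $O(j)$ quadratic binomials in a polynomial ring $S$ with $O(j)$ variables, such that $\tau(S/I)\geq2^{2^j}$.

The task is to transfer Koh's syzygies to a matrix with three rows while keeping $O(j)$ variables.

**Lemma 5.1.** *Let $S[w_1,\dots,w_p]$ and a module $\mathcal M$ over it carry a second grading, by weights in $\mathbb N^h$. Suppose that $S$ has weight zero and each $w_i$ has nonzero weight. Then the component of weight $\gamma$, as an $S$-module, satisfies $\tau(\mathcal M_\gamma)\leq\tau(\mathcal M)+|\gamma|$.*

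*Proof.* The weight-$\gamma$ part of a minimal free resolution of $\mathcal M$ is a free $S$-resolution of $\mathcal M_\gamma$. Its generators are the original ones multiplied by monomials in the $w_i$ of degree at most $|\gamma|$. ∎

**Theorem 5.2.** *There are constants $c>0$ and $m_0$ such that, for all $k\geq3$ and $m\geq m_0$,*
$$2^{2^{cm}}\leq R(k,m)\leq(2k)^{2^m}.$$

*Proof.* The upper bound follows from Theorem 2.1 and Hermann's bound. For the lower bound it suffices to take $k=3$, since appending zero components to $\varpi$ does not change $r(\varpi)$. Let $I\subset S$ be Koh's ideal, with $j$ large.

(i) *Reduction to eight rows.* We use a counter construction in the spirit of [17]. List the monomials in the generators of $I$ as $a_lb_l$, for $1\leq l\leq L=O(j)$, where $a_l$ and $b_l$ are variables of $S$. Put $a_l=b_l=0$ for other $l$.

Adjoin variables $x_l,y_l,w_l$ for $0\leq l\leq L$. Let $\mathcal M$ have generators $e_0,e_1,e_2,f_0,f_1,f_2,g_1,g_2$ of degree zero. For $1\leq l\leq L$, impose the linear relations
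$$\begin{aligned}
a_le_0&=x_le_1,& b_le_1&=y_le_2,& w_0e_2&=w_0f_0,\\
x_lf_0&=x_{l-1}f_1,& y_lf_1&=y_{l-1}f_2,& w_{l-1}f_2&=w_lf_0,\\
x_0f_0&=x_0g_1,& y_0g_1&=y_0g_2.
\end{aligned}$$
For each generator $\sum c_la_lb_l$ of $I$, impose also $\sum c_lw_lg_2=0$.

Give $x_l,y_l,w_l$ the weights $(1,0,0),(0,1,0),(0,0,1)$. Give $e_0$ the weight $(1,1,0)$, $e_1$ the weight $(0,1,0)$, and the other generators weight zero. All the relations are homogeneous. They imply
$$a_lb_l\,w_0e_0=w_0x_ly_lf_0=w_lx_0y_0f_0=w_lx_0y_0g_2 .$$
So $1\mapsto w_0e_0$ defines a map $S/I\to\mathcal M_{(1,1,1)}$ of degree one.

Define a map in the other direction by $w_le_0\mapsto1$, $w_lx_ie_1\mapsto a_i$, and the following table.

| $w_lx_iy_h$ times | $e_2$ | $f_0$ | $f_1$ | $f_2$ | $g_1$ | $g_2$ |
|---|---|---|---|---|---|---|
| image in $S/I$ | $a_ib_h$ | $a_{i+l}b_{h+l}$ | $a_{i+l+1}b_{h+l}$ | $a_{i+l+1}b_{h+l+1}$ | $a_lb_{h+l}$ | $a_lb_l$ |

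Substitution shows that every relation is respected. The second map is a left inverse of the first, so $(S/I)(-1)$ is a direct summand of $\mathcal M_{(1,1,1)}$. By Lemma 5.1, $\tau(\mathcal M)\geq2^{2^j}-2$.

(ii) *Reduction to three rows.* Let $U$ be the span of all the variables in (i), and put $R=\mathbb R[u,v]/(u,v)^8$. Identify the eight generators of $\mathcal M$ with the monomials of degree seven in $u,v$. The relations of $\mathcal M$ then span a subspace $\Lambda\subset R_7\otimes U$, which is an $R$-submodule of $R\otimes U$. Put
$$Q=(R\otimes U)/\Lambda,\qquad C=\operatorname{span}\{(-uq,q,0),\,(-vq,0,q)\mid q\in Q\}\subset Q^3 .$$

The module $\mathcal M'=(\operatorname{Sym}Q)^3/(C)$ has generators $e,e',e''$ and relations $q\,e'=(uq)e$ and $q\,e''=(vq)e$. The assignment $(e,e',e'')\mapsto(1,u,v)$ identifies $\mathcal M'$ with $\operatorname{Sym}_RQ$ in positive degrees. Indeed, the inverse $q_1\cdots q_p\mapsto q_1\cdots q_pe$ is well defined, because $(uq)q'e=qq'e'=q(uq')e$, and similarly for $v$.

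Now give $u,v,e',e''$ weight one, and $U,e$ weight zero. The weight-seven component of $\operatorname{Sym}_RQ=(R\otimes\operatorname{Sym}U)/(\Lambda)$ is $\mathcal M$. Thus $\mathcal M'_7$ and $\mathcal M$ agree in positive degrees. By the Koszul complex, their modules $\operatorname{Tor}_2$ agree in degrees at least four. Lemma 5.1 gives $\tau(\mathcal M')\geq2^{2^j}-9$.

(iii) *The linear type.* The annihilator of $C$ is $\{(\xi,\xi\circ u,\xi\circ v)\mid\xi\in Q^*\}$. Hence $\varpi_C^1$ is symplectic, and $\varpi_C$ is nondegenerate on a space of dimension $2\dim Q\leq72\dim U=O(j)$. Proposition 3.2 gives $r(\varpi_C)\geq2^{2^j}-11$. ∎

## 6. Canonical coordinates

For the normal forms considered in [20], the criterion can be made explicit for every $k$.

Let $I_1,\dots,I_k$ cover $\{1,\dots,n\}$, and put $S_i=\{\alpha\mid i\in I_\alpha\}$. Closed 2-forms $\omega^1,\dots,\omega^k$ are of **type $(I_\alpha)$** if at each point there are linearly independent covectors $\theta^i,\pi_i^\alpha$ with
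$$\omega^\alpha=\sum_{i\in I_\alpha}\theta^i\wedge\pi^\alpha_i .$$
The forms may have a common kernel. We write $K_\alpha=\ker\omega^\alpha$. We call $S_i$ **split** if $S_i\subset T\cup T'$, where each of $T,T'$ is a singleton or one of the sets $S_j$, and neither contains $S_i$.

**Theorem 6.1.** *Let $(\omega^\alpha)$ be of type $(I_\alpha)$.*

1. *There are local functions with independent differentials such that $\omega^\alpha=\sum_{i\in I_\alpha}\mathrm dq^i\wedge\mathrm dp^\alpha_i$ if, and only if, all the distributions $K_\alpha+K_\beta$ are involutive.*
2. *This condition holds for every family of closed forms of type $(I_\alpha)$ if, and only if, no $S_i$ is split.*

*Proof.* Since the type is constant, we can choose the covectors smoothly and complete them to a coframe. Each $K_\alpha$ is involutive. Its annihilator $C_\alpha$ is spanned by the $\theta^i,\pi^\alpha_i$ with $i\in I_\alpha$.

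(1) Necessity is clear. Conversely, fix a point $x$. If $|S_i|\geq2$, the distribution $\sum_{\alpha\in S_i}K_\alpha$ is involutive, and its annihilator is $\langle\theta^j\mid S_j\supset S_i\rangle$. Choose a first integral $q^i$ of this distribution with $\mathrm d_xq^i=\theta^i_x$.

For fixed $\alpha$, the functions so chosen with $i\in I_\alpha$ descend to the local symplectic quotient by $K_\alpha$. They are in involution, since their differentials lie in $\langle\theta^j\mid j\in I_\alpha\rangle$. The Carathéodory–Jacobi–Lie theorem completes them to Darboux coordinates for $\omega^\alpha$. This supplies the $p_i^\alpha$, and the $q^i$ with $S_i=\{\alpha\}$.

The differentials of all these functions span $\sum C_\alpha$, whose rank equals their number. So they are independent.

(2) Label $\theta^j$ by $S_j$, label $\pi^\alpha_j$ by $\{\alpha\}$, and label the other elements of the coframe by $\emptyset$. For each $\alpha\in S_i$, the form $\mathrm d\theta^i$ lies in the ideal generated by $C_\alpha$. So the labels of the two factors of any monomial in $\mathrm d\theta^i$ cover $S_i$. If $|S_i|\geq2$ and $S_i$ is not split, one factor is some $\theta^j$ with $S_j\supset S_i$. Hence, if no set is split, $C_\alpha\cap C_\beta=\langle\theta^i\mid\alpha,\beta\in S_i\rangle$ is integrable for $\alpha\neq\beta$.

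Suppose now that $S_i$ is split by $T$ and $T'$. On the flat model $\varpi$, choose a coordinate $a$ as follows. If $T=S_j$ for some $j$, take $a=q^j$. Otherwise $T=\{\gamma\}\subset S_i$, and we take $a=p_i^\gamma$. Choose $b$ for $T'$ in the same way. Define the closed forms
$$\omega^\gamma=\begin{cases}\varpi^\gamma,&\gamma\notin S_i,\\ \varpi^\gamma+a\,\mathrm db\wedge\mathrm dp_i^\gamma,&\gamma\in S_i,\ p_i^\gamma\in\{a,b\},\\ \varpi^\gamma+a\,\mathrm db\wedge\mathrm dp_i^\gamma-p_i^\gamma\,\mathrm da\wedge\mathrm db,&\text{otherwise.}\end{cases}$$

In the last case, one of $a,b$ is a coordinate $q^j$ with $\gamma\in S_j$, so the last term can be absorbed into $\pi_j^\gamma$. Near the origin these forms are therefore of type $(I_\alpha)$, with $\theta^i=\mathrm dq^i+a\,\mathrm db$ and $\theta^l=\mathrm dq^l$ for $l\neq i$.

Take $\alpha\in S_i\setminus T$ and $\beta\in S_i\setminus T'$, which are distinct. The codistribution $C_\alpha\cap C_\beta$ is spanned by $\theta^i$ and by differentials of coordinates $q^l$ other than $a$ and $b$. Since $\mathrm d\theta^i=\mathrm da\wedge\mathrm db$, it is not integrable. ∎

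**Corollary 6.2.** *A $k$-contact manifold has local coordinates with*
$$\eta^\alpha=\mathrm ds^\alpha-\sum_{i\in I_\alpha}p^\alpha_i\mathrm dq^i$$
*if, and only if, $(\mathrm d\eta^\alpha)$ is of type $(I_\alpha)$ and all the sums $\ker\mathrm d\eta^\alpha+\ker\mathrm d\eta^\beta$ are involutive. The second condition can be omitted exactly when no $S_i$ is split.*

*Proof.* Apply Theorem 6.1. The form $\eta^\alpha+\sum_{i\in I_\alpha}p_i^\alpha\mathrm dq^i$ is closed, so it equals some $\mathrm ds^\alpha$. Evaluation on the Reeb vector fields shows that the $\mathrm ds^\alpha$ are independent of the other differentials. ∎

**Remark 6.3.** The theorem of [20] is the case $I_\alpha=\{1,\dots,n\}$. Indeed, $\mathcal V$ is isotropic. So $\mathrm d\eta^\alpha=\theta^i\wedge\pi_i^\alpha$, where the $\theta^i$ are a basis of the annihilator of $\mathcal V\oplus\mathcal D^{\rm R}$. Nondegeneracy makes the $nk$ forms $\pi_i^\alpha$ independent on $\mathcal V$.

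For $\alpha\neq\beta$ we have $K_\alpha+K_\beta=\mathcal V\oplus\mathcal D^{\rm R}$. This is involutive, because $\mathcal V=\mathcal D^{\rm C}\cap(K_\alpha+K_\beta)$ is integrable and invariant under the Reeb flows. For this type the sets $S_i$ are split only when $k=2$, in agreement with [7].

**Remark 6.4.** The same proof applies to $k$-precontact structures admitting Reeb vector fields, with additional coordinates $z^j$. It also applies to $k$-precosymplectic structures admitting them, with $\eta^\alpha=\mathrm dt^\alpha$.

In the latter case, suppose that a prescribed distribution $\mathcal V$ is pointwise the common kernel of the $\theta^i$ and $\eta^\alpha$. Then one can also obtain $\mathcal V=\langle\partial/\partial p_i^\alpha,\partial/\partial z^j\rangle$ if, and only if, each $\mathcal V+K_\alpha$ is involutive as well. For sufficiency, choose the $q^i$ with $S_i=\{\alpha\}$ as first integrals of $\mathcal V+K_\alpha$ before completing the coordinates. This characterises the charts requested in [20, Section 6.2].

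## 7. Examples

The first example attains the bound of Corollary 4.3. The second shows that equality in Theorem 2.1 can fail.

### An extremal 2-contact manifold

For $\kappa\geq2$, consider on $\mathbb R^{2\kappa+8}$ the forms
$$\begin{aligned}\eta^1&=\mathrm ds^1-\sum_{i=1}^\kappa y_{i-1}\mathrm dx_i-v_0\mathrm du_1-(v_1-y_0u_1^\kappa)\,\mathrm du_2,\\ \eta^2&=\mathrm ds^2-\sum_{i=1}^\kappa y_i\,\mathrm dx_i-v_1\mathrm du_1-v_2\mathrm du_2 .\end{aligned}$$
This is the construction of Proposition 3.2, with coordinates $(u,y)$ on $Q$. The function $g$ has component $y_0u_1^\kappa$ on $(\partial_{u_2},-\partial_{u_1})$, and its other components are zero. Identity (4.1), with $u$ in place of $x$, shows that $g\notin\operatorname{Im}D_C$.

The first derivatives of $g$ do lie in the image. The component $u_1^\kappa$ is obtained from $f=(u_1^\kappa u_2,0)$. The component $y_0u_1^{\kappa-1}$ is obtained from
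$$f^1=\sum_{i=1}^\kappa h_iy_{i-1},\qquad f^2=\sum_{i=1}^\kappa h_iy_i,\qquad h_i=\frac{u_2^i}{i!}\,\partial_{u_1}^{i-1}u_1^{\kappa-1}.$$
The structure is therefore flat to order $\kappa-1$ at every point, but has no Darboux coordinates.

### A type with $r(\varpi)<\delta(\varpi)-1$

Let $V=\mathbb R^7$ carry the standard $G_2$-invariant 3-form $\varphi$, and identify $V$ with $V^*$. Let $\varpi^1,\dots,\varpi^{14}$ be a basis of $\mathfrak g_2\subset\Lambda^2V$, which is the kernel of the cross product. Extend any linear map $T\colon V\to\Lambda^2V$ to an antiderivation of $\Lambda V$. The map $T_0a=i(a)\varphi$ annihilates $\mathfrak g_2$, because $\Lambda^3V$ contains no copy of the adjoint representation.

We claim that every $T$ annihilating $\mathfrak g_2$ is a multiple of $T_0$. Complexify, and let $a\neq0$ be a null vector. The space $N_a=\{b\mid a\times b=0\}$ has dimension three. For $b\in N_a$ we have $T(a\wedge b)=0$, and hence $a\wedge Ta\wedge b=0$. Thus $a\wedge Ta$ lies in the line $\Lambda^3N_a$.

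This line is spanned by $a\wedge T_0a$, since $T_0a$ has rank four. The ratio of the two 3-forms is a regular function on the projective quadric, so it is a constant $c$. Put $T'=T-cT_0$. Then $a\wedge T'a=\langle a,a\rangle\zeta$ for all $a$ and a fixed 3-form $\zeta$. Wedging with $a$ gives $\zeta=0$. By polarisation, $T'a=\lambda\wedge a$ for a fixed $\lambda$, and $\lambda\wedge\mathfrak g_2=0$ forces $\lambda=0$. This proves the claim.

A closed form of type $\varpi$ therefore has an adapted coframe with $\mathrm de^i=f\,T_0e^i$. The 4-form $\Psi=T_0\varphi=\sum T_0e^i\wedge T_0e^i$ is a nonzero multiple of $*\varphi$. Using $\sum e^i\wedge T_0e^i=3\varphi$, we find
$$0=\sum e^i\wedge\mathrm d^2e^i=-3\,\mathrm df\wedge\varphi-2f^2\Psi .$$
Wedging with $\varphi$ gives $f=0$. Hence $r(\varpi)=0$.

To see that $\delta(\varpi)\geq2$, note first that the stabiliser of $\varpi$ has zero Lie algebra. Indeed, if $A$ belongs to it, then each map $a\mapsto\xi\wedge Aa$ annihilates $\mathfrak g_2$. Its values are decomposable, so the claim forces it to vanish.

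Now choose linear 1-forms $\gamma^i$ with $\mathrm d\gamma^i=T_0\mathrm dx^i$. The form $\varpi_{ij}\gamma^i\wedge\mathrm dx^j$ is closed, so it equals $\mathrm d\beta$ with $\beta$ quadratic. Its first derivatives are tangent to $\mathcal O_0$, so $V\cdot Z_1$ annihilates $[\beta]$. If $\delta(\varpi)=1$, Lemma 1.4 gives $\mathrm d\beta=\mathscr L_Y\varpi$. Then $\gamma^i=\mathrm dY^i$, which contradicts $\mathrm d\gamma^i\neq0$.

## Conclusions

### Summary of contributions

The Darboux theorem holds for $k$-contact manifolds of every dimension and every constant linear type, under a necessary and sufficient condition of finite order. The worst-case order is zero for $k=1$, linear in the dimension for $k=2$, and doubly exponential for every $k\geq3$. The exact order is known for each type when $k=2$, and for the types $(I_\alpha)$ for all $k$.

### Further research

For $k\geq3$ we have not determined $r(\varpi)$ for every individual type. The last example shows that the natural formula $r(\varpi)=\delta(\varpi)-1$ is false in general, because nonlinear identities can eliminate a linear obstruction. The optimal constant in the second exponent of Theorem 5.2 also remains undetermined.
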